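\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PV}{\mathrm{PV}\!}
\DeclareMathOperator{\dv}{div}

\title{The Caffarelli--Silvestre extension theorem\\ by integration over half balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caffarelli and Silvestre identified $(-\Delta)^s$, for $0<s<1$, with the Dirichlet to Neumann map of a degenerate elliptic equation in a half space. We prove their theorem without solving the equation. One application of the divergence theorem on a half ball gives an identity from which uniqueness, the Neumann condition and the equality of energies all follow. The argument needs no Poisson formula, Fourier transform, Bessel function or semigroup.
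\end{abstract}

\section{Introduction}

Let $u(x,y)$ be bounded and harmonic for $x\in\R^n$, $y>0$, and smooth up to the boundary, where it equals $f$. Suppose that $f(0)=0$, and let $e$ be the vertical unit vector. The field $y\nabla u-ue$ is divergence free, so its flux out of a half ball vanishes. If $m(r)$ is the integral of $u(r\theta)\,\theta\cdot e$ over the upper unit half sphere, this says that
\[
\Big(\frac{m(r)}r\Big)'=-\frac1{r^{n+2}}\int_{|x|<r}f\dd x .
\]
The quotient $m(r)/r$ tends to zero at infinity, and to a multiple of $u_y(0,0)$ at the origin. Integrating in $r$, we find that $u_y(0,0)$ is a multiple of $\PV\int f(x)|x|^{-n-1}\dd x$, and hence of $(-\Delta)^{1/2}f(0)$.

We will see that the same computation works for every power
\begin{equation}\label{eq:def}
(-\Delta)^sf(x)=C_{n,s}\,\PV\int_{\R^n}\frac{f(x)-f(\xi)}{|x-\xi|^{n+2s}}\dd\xi,\qquad 0<s<1 .
\end{equation}
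Put $a=1-2s$ and $H=\R^n\times(0,\infty)$. By an \emph{extension} of $f$ we mean a function $u\in C^2(H)\cap C(\overline H)$ such that
\begin{equation}\label{eq:ext}
u(x,0)=f(x),\qquad Lu:=\Delta_xu+\frac ay\,u_y+u_{yy}=0\quad\text{in }H .
\end{equation}
The following is the main result of Caffarelli and Silvestre \cite[(3.1) and (3.7)]{CS}.

\begin{thm}\label{thm:main}
Let $n\ge1$ and $0<s<1$. Let $f\in C^2(\R^n)$ be bounded together with its first and second derivatives, and let $u$ be a bounded extension of $f$. Then $u$ is the only bounded extension, and for every $x\in\R^n$
\begin{equation}\label{eq:main}
\lim_{y\to0^+}y^au_y(x,y)=2s\lim_{y\to0^+}\frac{u(x,y)-f(x)}{y^{2s}}
=c\,\PV\int_{\R^n}\frac{f(\xi)-f(x)}{|\xi-x|^{n+2s}}\dd\xi ,
\end{equation}
where $c=2s\,\Gamma(\frac n2+s)/(\pi^{n/2}\Gamma(s))$. Moreover, with both sides possibly infinite,
\begin{equation}\label{eq:energy}
\int_Hy^a|\nabla u|^2\dd x\dd y=\frac c2\int_{\R^n}\int_{\R^n}\frac{(f(\xi)-f(x))^2}{|\xi-x|^{n+2s}}\dd\xi\dd x .
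\end{equation}
\end{thm}

The complete proof is in Sections \ref{sec:avg} and \ref{sec:dtn}. Section \ref{sec:more} contains two complements on which it does not depend. We check there that the extension exists. Also, since \cite{CS} leaves the regularity of $f$ unspecified, we carry \eqref{eq:main} over to all $f$ with
\begin{equation}\label{eq:tail}
\int_{\R^n}\frac{|f(x)|}{(1+|x|)^{n+2s}}\dd x<\infty ,
\end{equation}
in the sense of distributions, and pointwise wherever $f$ is $C^\beta$ with $\beta>2s$.

The earlier proofs that we know begin by representing $u$. The representation is a Poisson integral in \cite[Section 3.1]{CS}, a Fourier multiplier given by a Bessel equation in \cite[Section 3.2]{CS}, and an integral of the heat semigroup in \cite{ST}. The probabilistic form of the theorem goes back to \cite{MO}; see \cite{FR,K} for recent accounts. The most direct of these proofs is the first. Written in full, it consists of finding the kernel, checking that its integrals solve the equation and take the right boundary values, proving uniqueness in the half space by a separate argument, and passing to the limit in two singular integrals. The energy identity then takes a further argument.

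Here all of this is replaced by Lemma \ref{lem:half}. Applied to $(u-k)_+^3$ it gives the maximum principle, applied to $u$ it gives \eqref{eq:main}, and applied to $u^2$ it gives \eqref{eq:energy}. No special solution or barrier has to be found. The kernel $|x|^{-n-2s}$ comes from the integrating factor of a first order equation.

The tool is classical when $a=0$. In that case the lemma is a form of Carleman's formula. Half-spherical means were used by Ahlfors \cite{Ah} for the Phragm\'en--Lindel\"of principle, and they were studied in higher dimensions by Kuran \cite{Ku} and by Armitage \cite{Ar}, who relates them to normal limits of Poisson integrals. Uniqueness theorems for $L$ in a half space go back to Huber \cite{H}. The vertical integration in Section \ref{sec:expansion} appears in the proof of \cite[Lemma 4.2]{CS}, and convex functions of an extension are used in \cite{CSi} to prove pointwise inequalities. What we have not found in the literature is the derivation of the extension theorem from half-spherical means.

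We write $X=(x,y)$ and $B_r^+=\{X\in H:|X|<r\}$. Points of the unit half sphere $S=\{X\in H:|X|=1\}$ are denoted by $\theta=(\theta_x,\theta_y)$. Without a subscript, $\nabla$ and $\dv$ act in all the variables.

\section{Averages over half spheres}\label{sec:avg}

\subsection{A second divergence form}

It is customary to put $L$ in divergence form by multiplying it by $y^a$. We multiply by $y$ instead. Since $a=1-2s$,
\begin{equation}\label{eq:div}
y\,Lv=\dv(y\nabla v-2s\,v\,e).
\end{equation}
For $r>0$, set
\[
m_v(r)=\int_Sv(r\theta)\,\theta_y\dd\sigma(\theta),\qquad K_r(X)=\max(r,|X|)^{-n-2s}.
\]

\begin{lemma}\label{lem:half}
Let $v\in C^2(H)\cap C(\overline H)$ be bounded, with $Lv\ge0$. Suppose that $y\nabla v$ extends continuously by zero to $\{y=0\}$. Then for every $r>0$
\begin{equation}\label{eq:half}
(n+2s)\,\frac{m_v(r)}{r^{2s}}+\int_HK_r\;y\,Lv\dd X=2s\int_{\R^n}K_r(x,0)\,v(x,0)\dd x .
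\end{equation}
\end{lemma}

\begin{proof}
Integrate \eqref{eq:div} over $B_t^+\cap\{y>\eps\}$ and let $\eps\to0$. Since $v$ and $y\nabla v$ are continuous on $\overline H$, the function $m_v$ is $C^1$ and we obtain
\[
\int_{B_t^+}y\,Lv\dd X=t^n\big(t\,m_v'(t)-2s\,m_v(t)\big)+2s\int_{|x|<t}v(x,0)\dd x .
\]
The first term on the right is $t^{n+1+2s}\,(t^{-2s}m_v)'$. Divide by $t^{n+1+2s}$ and integrate over $r<t<\infty$. This gives \eqref{eq:half}, because $t^{-2s}m_v(t)\to0$ at infinity and
\[
\int_r^\infty\mathbf 1_{\{|X|<t\}}\frac{\dd t}{t^{n+1+2s}}=\frac{K_r(X)}{n+2s}.\qedhere
\]
\end{proof}

\subsection{Maximum principle}

\begin{cor}\label{cor:max}
A bounded extension $u$ of a continuous function $f$ satisfies $\sup|u|\le\sup|f|$. In particular, it is unique.
\end{cor}

\begin{proof}
For $k>\sup f$, the $C^2$ function $v=(u-k)_+^3$ vanishes in a neighborhood of $\{y=0\}$, and $Lv=6(u-k)_+|\nabla u|^2\ge0$. By \eqref{eq:half}, $m_v(r)\le0$ for every $r$. Hence $v=0$, that is, $u\le k$. The same applies to $-u$.
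\end{proof}

\subsection{Expansion at the boundary}\label{sec:expansion}

Let $f$ and $u$ be as in Theorem \ref{thm:main}. First and second difference quotients of $u$ in $x_i$ are bounded extensions of those of $f$. By Corollary \ref{cor:max}, $\nabla_xu$ and $\Delta_xu$ are therefore bounded, and the equation reads
\[
(y^au_y)_y=-y^a\Delta_xu=O(y^a).
\]
As $a>-1$, it follows that $y^au_y$ converges uniformly, as $y\to0$, to a continuous function $g$. Integrating twice,
\begin{equation}\label{eq:expansion}
y^au_y=g(x)+O(y^{1+a}),\qquad u=f(x)+\frac{g(x)}{2s}\,y^{2s}+O(y^2).
\end{equation}
Thus the first two members of \eqref{eq:main} exist and equal $g(x)$. Also, $y\nabla u=(y\nabla_xu,\;y^{2s}\,y^au_y)$ extends continuously by zero to $\{y=0\}$, so Lemma \ref{lem:half} applies to $u$ and to $u^2$.

\section{The Dirichlet to Neumann map}\label{sec:dtn}

It remains to compute $g$ and the energy. We work at the origin and assume that $f(0)=0$, as we may after translating in $x$ and subtracting a constant.

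\subsection{Proof of the pointwise identity}\label{sec:pointwise}

For $v=u$, the identity \eqref{eq:half} is
\begin{equation}\label{eq:mean}
\frac{n+2s}{2s}\,\frac{m_u(r)}{r^{2s}}=\int_{|x|>r}\frac{f(x)}{|x|^{n+2s}}\dd x+\frac1{r^{n+2s}}\int_{|x|<r}f(x)\dd x .
\end{equation}
Let $r\to0$. We have $f(x)=\nabla f(0)\cdot x+O(|x|^2)$, and the linear term, being odd, contributes neither to $m_u$ nor to the last integral. So the last term of \eqref{eq:mean} is $O(r^{2-2s})$, while by \eqref{eq:expansion}
\[
\frac{m_u(r)}{r^{2s}}\longrightarrow\frac{\kappa\,g(0)}{2s},\qquad
\kappa=\int_S\theta_y^{1+2s}\dd\sigma=\frac{\pi^{n/2}\,\Gamma(s+1)}{\Gamma(\frac n2+s+1)} .
\]
Hence
\[
g(0)=\frac{4s^2}{(n+2s)\kappa}\,\PV\int_{\R^n}\frac{f(x)}{|x|^{n+2s}}\dd x ,
\]
which is \eqref{eq:main}.

\subsection{Proof of the energy identity}

Now take $v=u^2$, for which $Lv=2|\nabla u|^2$. By \eqref{eq:expansion}, $m_v(r)=O(r^2+r^{4s})=o(r^{2s})$. Let $r\to0$ in \eqref{eq:half}, using monotone convergence. Written at a general boundary point $\xi$, the result is
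\[
\int_H\frac{y\,|\nabla u(x,y)|^2}{(|x-\xi|^2+y^2)^{\frac n2+s}}\dd X=s\int_{\R^n}\frac{(f(x)-f(\xi))^2}{|x-\xi|^{n+2s}}\dd x .
\]
Integrate in $\xi$. Since $\int_{\R^n}(|\xi|^2+y^2)^{-\frac n2-s}\dd\xi=(2s/c)\,y^{-2s}$, Tonelli's theorem gives \eqref{eq:energy}. This completes the proof of Theorem \ref{thm:main}.\qed

\begin{remark}
The other forms of the result in \cite{CS} are restatements of these. In the variable $z=(y/2s)^{2s}$, the expansion \eqref{eq:expansion} gives $u_z(x,0)=(2s)^{-a}g(x)$. The constant in \eqref{eq:def} is fixed by the identity
\[
C_{n,s}\int_{\R^n}\frac{1-\cos(\xi\cdot h)}{|h|^{n+2s}}\dd h=|\xi|^{2s},
\]
which holds by rotation and scaling and says that \eqref{eq:def} has symbol $|\xi|^{2s}$. For $f\in L^2$, Plancherel's theorem then turns the right side of \eqref{eq:energy} into $(c/C_{n,s})\int|\xi|^{2s}|\hat f(\xi)|^2\dd\xi$, with the unitary Fourier transform.
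\end{remark}

\begin{remark}
In hindsight, \eqref{eq:half} is Green's identity for $v$ and $y^{2s}K_r$, which is a truncation of the Poisson kernel of \cite{CS}. The proof produces this function and uses no prior knowledge of it.
\end{remark}

\section{Existence and less regular data}\label{sec:more}

We claim no gain in simplicity for this section: once the Poisson formula is established, it gives these complements at least as quickly. Our purpose is to show that no generality is lost by doing without it.

We use standard facts about uniformly elliptic equations with smooth coefficients \cite[Chapters 3 and 6]{GT}, and only away from $\{y=0\}$. In a ball with closure in $H$, the Dirichlet problem for $L$ with continuous data has a classical solution, and the weak maximum principle holds. The interior Schauder estimates make bounded families of solutions precompact in $C^2_{\rm loc}$. After scaling, they give
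\begin{equation}\label{eq:interior}
|D^2v(x,y)|\le Cy^{-2}\sup_H|v|\qquad\text{if }Lv=0\text{ in }H.
\end{equation}

\subsection{Existence of the extension}

Let $f$ be as in Theorem \ref{thm:main}. The balls $D_k$ with center $(0,k)$ and radius $k-1/k$, $k\ge2$, exhaust $H$. Solve $Lu_k=0$ in $D_k$ with $u_k(x,y)=f(x)$ on $\partial D_k$. Then $|u_k|\le\sup|f|$. Since $L(2y^{2s}-y^2)=-2(1+a)<0$ and $\Delta f$ is bounded, comparison in $D_k\cap\{y<1\}$ gives $|u_k-f|\le C(2y^{2s}-y^2)$ there, with $C$ independent of $k$. A subsequence thus converges to a bounded extension of $f$.

\subsection{Rough and unbounded data}

\begin{thm}\label{thm:rough}
Let $f$ satisfy \eqref{eq:tail}. Let $u\in C^2(H)$ solve $Lu=0$, with $u(\cdot,y)\to f$ in $L^1_{\rm loc}$ as $y\to0$, and
\begin{equation}\label{eq:growth}
\int_{B_R^+}y\,|u|\dd X=o(R^{n+2+2s})\qquad\text{as }R\to\infty .
\end{equation}
Then \eqref{eq:main} holds in the sense of distributions. It holds at a point $x_0$ if $f$ is $C^\beta$ near $x_0$ for some $\beta>2s$ and $u$ is continuous up to the boundary near $(x_0,0)$.
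\end{thm}

\begin{proof}
In Lemma \ref{lem:half}, boundedness served only to ensure that $v(\cdot,0)$ satisfies \eqref{eq:tail} and that $t^{-2s}m_v(t)\to0$ along some sequence $t\to\infty$. The second property follows from \eqref{eq:growth} for $v$, because $\int_0^Rt^{n+1}|m_v(t)|\dd t\le\int_{B_R^+}y|v|\dd X$.

Let $\varphi\in C_c^\infty(\R^n)$. The convolution $u*\varphi$ in $x$ is an extension of $f*\varphi$, and \eqref{eq:tail} and \eqref{eq:growth} are preserved. Its $x$ derivatives are continuous on $\overline H$, so \eqref{eq:expansion} holds for it locally uniformly. Section \ref{sec:pointwise} then gives \eqref{eq:mean} and \eqref{eq:main} for $u*\varphi$. We also have $(-\Delta)^s(f*\varphi)=f*(-\Delta)^s\varphi$ by Fubini's theorem, since
\[
\int_{\R^n}\frac{|\varphi(x+h)+\varphi(x-h)-2\varphi(x)|}{|h|^{n+2s}}\dd h\le\frac{C}{(1+|x|)^{n+2s}} .
\]
This proves the first assertion.

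For the second we may assume that $x_0=0$, $f(0)=0$, $\beta<2$ and $\beta\ne1$. Let $\varphi_\eps$ be an even mollifier. Letting $\eps\to0$ in \eqref{eq:mean} for $u*\varphi_\eps$, we obtain \eqref{eq:mean} for $u$ and all small $r$. It is now enough to show that
\begin{equation}\label{eq:holder}
|\Delta_xu|\le Cy^{\beta-2}\qquad\text{near the origin.}
\end{equation}
Indeed, \eqref{eq:expansion} then holds there with errors $O(y^{\beta-2s})$ and $O(y^\beta)$, and Section \ref{sec:pointwise} applies with $O(|x|^\beta)$ in place of $O(|x|^2)$, and with no linear term if $\beta<1$.

Choose a compactly supported $f_1\in C^\beta$ equal to $f$ near $0$, and let $v_\eps$ be the bounded extension of $f_1*\varphi_\eps$. We have $|f_1-f_1*\varphi_\eps|\le C\eps^\beta$ and $|D^2(f_1*\varphi_\eps)|\le C\eps^{\beta-2}$. By Corollary \ref{cor:max}, $v_\eps$ converges uniformly to an extension $v$ of $f_1$, with $|v-v_\eps|\le C\eps^\beta$ and $|\Delta_xv_\eps|\le C\eps^{\beta-2}$. Applying \eqref{eq:interior} to $v-v_\eps$ and choosing $\eps=y$, we get \eqref{eq:holder} for $v$.

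For $u-v$ we use Bernstein's method. Fix a small $\rho>0$. For small $\eps$, the solution $w=(u-v)*\varphi_\eps$ is bounded in $B_\rho^+$ independently of $\eps$, and it vanishes on the flat boundary together with its $x$ derivatives. With $\eta=\rho^2-|X|^2$ and $w_i=\partial_{x_i}w$,
\[
L(\eta^2w_i^2+Aw^2)=2|\eta\nabla w_i+2w_i\nabla\eta|^2+\big(L(\eta^2)-8|\nabla\eta|^2\big)w_i^2+2A|\nabla w|^2 .
\]
Since $L\eta=-2(n+1+a)$, the function $L(\eta^2)$ is bounded in $B_\rho^+$, so the right side is nonnegative for a large constant $A$. Therefore $\eta^2w_i^2+Aw^2-\delta\eta$ has no interior maximum for any $\delta>0$, and on $\partial B_\rho^+$ it equals $Aw^2$. Letting $\delta\to0$ gives $\sup_{B_{\rho/2}^+}|w_i|\le C\sup_{B_\rho^+}|w|$. The same argument, applied to $w_i$, bounds $w_{ii}$ in $B_{\rho/4}^+$. Letting $\eps\to0$, we find that $\Delta_x(u-v)$ is bounded there, and \eqref{eq:holder} follows.
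\end{proof}

\begin{remark}
Every bounded extension satisfies \eqref{eq:growth}. So does the extension used in \cite{CS} for general data \eqref{eq:tail}, namely the convolution of $f$ with the approximate identity $P(x,y)=\frac c{2s}\,y^{2s}|X|^{-n-2s}$. Indeed, considering $|\xi|\le2R$ and $|\xi|>2R$ separately,
\[
\int_{B_R^+}y\,P(x-\xi,y)\dd X\le\frac{CR^{n+2+2s}}{(R+|\xi|)^{n+2s}},
\]
and \eqref{eq:growth} follows by dominated convergence. Thus Theorem \ref{thm:rough} covers the class of data in \cite[Theorem 1.10.7]{FR}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ah} L. V. Ahlfors, On Phragm\'en--Lindel\"of's principle, \emph{Trans. Amer. Math. Soc.} 41 (1937), 1--8.

\bibitem{Ar} D. H. Armitage, Normal limits, half-spherical means and boundary measures of half-space Poisson integrals, \emph{Hiroshima Math. J.} 11 (1981), 235--246.

\bibitem{CS} L. Caffarelli and L. Silvestre, An extension problem related to the fractional Laplacian, \emph{Comm. Partial Differential Equations} 32 (2007), 1245--1260; arXiv:math/0608640.

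\bibitem{CSi} L. Caffarelli and Y. Sire, On some pointwise inequalities involving nonlocal operators, arXiv:1604.05665.

\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton, \emph{Integro-Differential Elliptic Equations}, Birkh\"auser, 2024; arXiv:2411.12455.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{H} A. Huber, On the uniqueness of generalized axially symmetric potentials, \emph{Ann. of Math.} 60 (1954), 351--358.

\bibitem{Ku} \"U. Kuran, On half-spherical means of subharmonic functions in half-spaces, \emph{J. London Math. Soc.} (2) 2 (1970), 305--317.

\bibitem{K} M. Kwa\'snicki, Harmonic extension technique: probabilistic and analytic perspectives, arXiv:2409.19118.

\bibitem{MO} S. A. Molchanov and E. Ostrovskii, Symmetric stable processes as traces of degenerate diffusion processes, \emph{Theory Probab. Appl.} 14 (1969), 128--131.

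\bibitem{ST} P. R. Stinga and J. L. Torrea, Extension problem and Harnack's inequality for some fractional operators, \emph{Comm. Partial Differential Equations} 35 (2010), 2092--2122; arXiv:0910.2569.

\end{thebibliography}

\end{document}
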